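\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Coupled Algebraic Concordance]{The coupled algebraic concordance group of almost classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the \emph{coupled algebraic concordance group}, which Chrisman and
Mukherjee formed from the Seifert pairs of homologically trivial knots in
thickened surfaces. Over both $\Z$ and $\Q$ it is isomorphic to
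$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus(\Z/8)^\infty$.
The rational group is a direct sum of Witt groups of division algebras with
involution, in which every such algebra occurs, and the integral group is the
kernel of an explicit surjection.

We also show that elements of order $8$ first appear in genus $4$, that the pairs
whose two matrices are separately metabolic generate a subgroup isomorphic to the
whole group, and that concordance of Seifert pairs is decidable.
\end{abstract}

\maketitle

\section*{Introduction}

The Seifert matrices of classical knots, taken modulo metabolic matrices, form the
algebraic concordance group. Levine \cite{Le} showed that it is isomorphic to
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$, where the exponent $\infty$
denotes a countably infinite direct sum. Stoltzfus \cite{St} described its position
inside the corresponding rational group.

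A Seifert surface of a homologically trivial knot in a thickened surface (an
\emph{almost classical} knot) has two Seifert matrices $A^+$ and $A^-$, which need
not be transposes of each other. Boden, Chrisman and Gaudreau proved that a pair of
integral matrices arises in this way exactly when $A^--A^+$ is skew-symmetric and
unimodular \cite[Th.~3.7]{BCG}. Chrisman and Mukherjee \cite{CM} organized these
pairs into the \emph{coupled algebraic concordance group}. They classified the
simpler \emph{uncoupled} group, which records only one of the two matrices, and
whose torsion over $\Q$ is again killed by $4$. Boden and Karimi \cite{BK} studied
the invariant given by the single matrix $A^++A^-$. As far as we know, the structure
of the coupled group, and even the possible orders of its elements, had not been
determined.

In this paper we solve this problem. We prove that the coupled group, over $\Z$ or
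over $\Q$, is isomorphic to
\[
\Omega:=\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus(\Z/8)^\infty .
\]
Thus it has elements of order $8$, unlike the classical and the uncoupled groups,
and we find the smallest genus in which they occur. The same description holds for
the subgroup generated by pairs in which each matrix is metabolic on its own. These
results are algebraic. We make no claim about orders in the concordance group of
virtual knots itself.

We regard a pair of forms as a single unimodular form on a module over a free
algebra, and then pass to the endomorphism rings of the simple modules. For
classical knots the first step is due to Kervaire \cite{Ke}, and for general systems
of forms it is carried out in \cite{BFM}. The second step is the reduction theory of
Quebbemann, Scharlau and Schulte \cite{QSS}. The closest earlier work is Sheiham's
computation of the cobordism groups of boundary links \cite{Sh}. He also obtains
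$\Omega$, his elements of order $8$ also come from number fields of level $4$, and
we follow his strategy. What has to be supplied here is the realization of the
invariants by integral Seifert pairs. These carry one operator, while the Seifert
forms of boundary links also carry a system of projections.

\medskip

Section~\ref{S:pairs} translates Seifert pairs into modules. Section~\ref{S:field}
computes the group over a field and section~\ref{S:integral} treats the integers.
In section~\ref{S:simple} we construct simple modules with a given endomorphism
ring. The results announced above are deduced in section~\ref{S:applications}.

\section{Seifert Pairs and Seifert Modules}\label{S:pairs}

Let $R$ be $\Z$ or a field. A \emph{Seifert pair of genus $g$} over $R$ is a pair
$(A^+,A^-)$ of bilinear forms on a free $R$-module $V$ of rank $2g$ such that
$\varphi:=A^--A^+$ is alternating and unimodular. A \emph{metabolizer} is a direct
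summand of rank $g$ on which both forms vanish. The pair is \emph{metabolic} if it
has a metabolizer. Two pairs are \emph{concordant} if the orthogonal sum of one with
the negative of the other is metabolic.

As $\varphi$ is unimodular, there is a unique $T\in\End_R(V)$ with
\[
A^+(x,y)=\varphi(x,Ty),\qquad A^-(x,y)=\varphi(x,(1+T)y).
\]
Conversely, every $T\in\End_R(V)$ defines a Seifert pair. We call $(V,\varphi,T)$ a
\emph{Seifert module}. Its negative is $-V=(V,-\varphi,T)$.

Let $T^*$ be the adjoint of $T$ with respect to $\varphi$. We view $V$ as a module
over the free algebra $P=R\langle s,s^*\rangle$, with $s$ acting as $T$ and $s^*$ as
$T^*$. The word \emph{submodule} always refers to this structure. If $U$ is a
submodule, then so is $U^\perp$, and we call $U$ \emph{isotropic} if
$U\subseteq U^\perp$. In that case, over a field, $U^\perp/U$ is again a Seifert
module.

Suppose $L=L^\perp$. Then $A^+$ vanishes on $L$ if and only if $TL\subseteq L$, and
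this is also equivalent to $T^*L\subseteq L$. Hence the metabolizers are precisely
the submodules $L$ with $L=L^\perp$.

\begin{lem}\label{L:reduction}
Let $V$ be a Seifert module over a field and let $U$ be an isotropic submodule.
\begin{enumerate}
\item[(i)] $V\perp-(U^\perp/U)$ is metabolic.
\item[(ii)] If $V$ is metabolic, then so is $U^\perp/U$.
\item[(iii)] If $N$ and $V\perp N$ are metabolic, then so is $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the submodule $\{(x,x+U):x\in U^\perp\}$ is isotropic and has half the
total dimension. For (ii), let $L$ be a metabolizer and put
$L'=(L\cap U^\perp)+U$. Then $L'^\perp=(L+U)\cap U^\perp$, which equals $L'$ by the
modular law. So $L'/U$ is a metabolizer. For (iii), apply (ii) to $V\perp N$ and a
metabolizer of $N$.
\end{proof}

A Seifert module $V$ over $\Z$ is metabolic if and only if $V\otimes\Q$ is, because
a metabolizer of $V\otimes\Q$ meets $V$ in a metabolizer. So (iii) holds over $\Z$
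as well. It follows that concordance is an equivalence relation, and that the
classes form an abelian group $\G(R)$ in which $[V]=0$ exactly when $V$ is
metabolic. This is the \emph{coupled algebraic concordance group}. The map
$\G(\Z)\to\G(\Q)$ is injective, and we treat it as an inclusion.

\begin{remark}\label{R:admissible}
Over a field, \cite{CM} restricts to \emph{admissible} pairs, which satisfy a
nondegeneracy condition. Such a restriction defines a subgroup of $\G(R)$. To cover
it, call a pair \emph{regular} if $A^+$, $A^-$ and the symmetrization of $A^+$
(which is also that of $A^-$) are all nondegenerate. Since
\[
A^+(x,y)+A^+(y,x)=\varphi(x,(T-T^*)y),
\]
this means that $T$, $1+T$ and $T-T^*$ have nonzero determinant.
Theorem~\ref{T:structure} applies to every subgroup of $\G(\Q)$ that contains the
regular integral pairs.
\end{remark}

\begin{remark}
For a classical knot, $A^-$ is the transpose of $A^+$. This is equivalent to
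$T+T^*=-1$, so $P$ acts through a commutative ring. For a general Seifert pair there
is no relation between $T$ and $T^*$.
\end{remark}

\section{Classification over a Field}\label{S:field}

Let $F$ be a field. A Seifert module over $F$ is \emph{simple} if it is simple as a
$P$-module.

\begin{lem}\label{L:simple}
Every Seifert module $V$ over $F$ is concordant to an orthogonal sum of simple
Seifert modules of total dimension at most $\dim V$.
\end{lem}

\begin{proof}
Let $U$ be a maximal isotropic submodule. By Lemma~\ref{L:reduction}(i), we may
replace $V$ by $U^\perp/U$, which has no nonzero isotropic submodule. Then
$M\cap M^\perp=0$ for every simple submodule $M$. So $V=M\perp M^\perp$, and we
conclude by induction.
\end{proof}

Let $\mathcal S(F)$ be a set of representatives for the isomorphism classes of
$P$-modules that underlie a simple Seifert module. For $M\in\mathcal S(F)$, fix a
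form $\varphi_M$ making $M$ a Seifert module. Let $D_M=\End_P(M)$, a
finite-dimensional division $F$-algebra, and let $\sigma_M$ be the involution of
$D_M$ adjoint to $\varphi_M$. We write $W(D,\sigma)$ for the Witt group of
nondegenerate hermitian forms over $(D,\sigma)$. The next theorem is an instance of
the reduction theory of \cite{QSS}. We include the proof in order to fix the
isomorphism.

\begin{thm}\label{T:field}
If $F$ has characteristic not $2$, then
\[
\G(F)\cong\bigoplus_{M\in\mathcal S(F)}W(D_M,\sigma_M),
\]
and $(M,\varphi_M)$ corresponds to the form $\langle1\rangle$ in the summand indexed
by $M$.
\end{thm}

\begin{proof}
Fix $M$ and write $D=D_M$, $\sigma=\sigma_M$. Given a hermitian space $(H,h)$ over
$(D,\sigma)$, equip the $P$-module $H\otimes_DM$ with the form
\[
\varphi(f\otimes x,g\otimes y)=\varphi_M(x,h(f,g)y).
\]
This form is skew-symmetric, hence alternating, and we obtain a Seifert module.

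Conversely, let $(V,\varphi)$ be a Seifert module that is a direct sum of copies of
$M$, and put $H=\Hom_P(M,V)$. For $f,g\in H$ there is a unique $h(f,g)\in D$ with
$\varphi(fx,gy)=\varphi_M(x,h(f,g)y)$. The form $h$ is sesquilinear and
nondegenerate. It is hermitian because $\varphi$ and $\varphi_M$ are both
skew-symmetric. The two constructions are mutually inverse. They match the
$D$-subspaces of $H$ with the submodules of $V$, and they respect orthogonal
complements. Therefore $V$ is metabolic if and only if $h$ is hyperbolic.

We thus have a homomorphism $\bigoplus_MW(D_M,\sigma_M)\to\G(F)$, and it is onto by
Lemma~\ref{L:simple}. Any submodule of a semisimple module is the sum of its
intersections with the isotypic components. So a metabolizer of an orthogonal sum of
isotypic Seifert modules gives a metabolizer of each summand. This proves
injectivity.
\end{proof}

The integral group also involves the field with two elements.

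\begin{prp}\label{P:F2}
The group $\G(\F_2)$ is an $\F_2$-vector space with basis
$\{[M,\varphi_M]\}_{M\in\mathcal S(\F_2)}$.
\end{prp}

\begin{proof}
We have $V=-V$, so $2\G(\F_2)=0$. Any form making $M$ a Seifert module is
$\varphi_M(x,ay)$ for some nonzero $a=\sigma_M(a)\in D_M$. As $D_M$ is a finite
field of characteristic $2$, we can write $a=\sigma_M(c)c$. So this form is
isometric to $\varphi_M$, and the given classes generate by Lemma~\ref{L:simple}.
If $L$ is a metabolizer of $V$, then $V/L$ is dual to $L$. Hence every self-dual
simple module has even multiplicity in a composition series of $V$. This proves
independence.
\end{proof}

\section{The Integral Group}\label{S:integral}

Call a Seifert module over $\Q$ \emph{integral} if it contains a lattice stable
under $T$ and $T^*$. This is a property of the underlying $P$-module, and it passes
to subquotients and direct sums. By the proof of Theorem~\ref{T:field}, the classes
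of integral modules form the subgroup
\[
\G(\Q)_{\rm int}=\bigoplus_{M\in\mathcal S(\Q)\text{ integral}}W(D_M,\sigma_M).
\]
The following sequence is modelled on the one used in \cite{St}.

\begin{thm}\label{T:integral}
There is an exact sequence
\[
0\longrightarrow\G(\Z)\longrightarrow\G(\Q)_{\rm int}
\xrightarrow{\ \partial\ }\bigoplus_{p\text{ prime}}\G(\F_p)\longrightarrow0 .
\]
\end{thm}

\begin{proof}
Consider finite abelian groups $X$ equipped with an endomorphism $T$ and a
nonsingular alternating pairing to $\Q/\Z$. Lemma~\ref{L:reduction} holds for these
objects, with length in place of dimension. So they form a group $\mathcal T$ in
which only the metabolic objects are trivial.

Identifying $\F_p$ with $\frac1p\Z/\Z$ gives a map
$\bigoplus_p\G(\F_p)\to\mathcal T$. It is injective, because a metabolizer is the
sum of its primary components. Suppose that $X$ is $p$-primary and has no nonzero
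isotropic submodule. Then $pX\cap(pX)^\perp=0$. Since $(pX)^\perp$ is the
$p$-torsion of $X$, this forces $pX=0$. By Lemma~\ref{L:reduction}(i), the map is
therefore also surjective, and we identify the two groups.

Let $V$ be integral. Choose a stable lattice $\Lambda$ contained in its dual lattice
$\Lambda^\#$, and put $\partial V=[\Lambda^\#/\Lambda]\in\mathcal T$. If
$\Lambda'\subseteq\Lambda$ is another such lattice, then $U=\Lambda/\Lambda'$ is
isotropic in $\Lambda'^\#/\Lambda'$ and $U^\perp/U=\Lambda^\#/\Lambda$. Any two
choices contain a third, so $\partial V$ does not depend on $\Lambda$. Let $L$ be a
metabolizer of $V$. The annihilator of $L\cap\Lambda^\#$ for the pairing
$V\times V\to\Q/\Z$ is $L+\Lambda$. Hence the image of $L\cap\Lambda^\#$ in
$\Lambda^\#/\Lambda$ is a metabolizer. Thus $\partial$ is a well-defined
homomorphism.

Clearly $\partial$ vanishes on $\G(\Z)$. If $\partial V=0$, then the preimage of a
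metabolizer of $\Lambda^\#/\Lambda$ is a stable self-dual lattice, so
$[V]\in\G(\Z)$.

Finally, let $X$ be a Seifert module over $\F_p$. Choosing a symplectic basis, we
lift $X$ to a Seifert module $(\Lambda,\varphi,T)$ over $\Z$. In
$V=(\Lambda\otimes\Q,p\varphi,T)$ we have $\Lambda^\#=\frac1p\Lambda$ and
$\Lambda^\#/\Lambda\cong X$. So $\partial$ is onto.
\end{proof}

\section{Simple Modules with a Given Endomorphism Ring}\label{S:simple}

\subsection{The Basic Construction}

Put
\[
B=\begin{bmatrix}0&1&1&1\\-1&0&1&1\\-1&-1&0&1\\-1&-1&-1&0\end{bmatrix},
\qquad\text{so that}\qquad
B^{-1}=\begin{bmatrix}0&-1&1&-1\\1&0&-1&1\\-1&1&0&-1\\1&-1&1&0\end{bmatrix}.
\]
Let $(D,\sigma)$ be a finite-dimensional division $\Q$-algebra with involution. Let
$\ell:D\to\Q$ be a nonzero linear map satisfying $\ell(ab)=\ell(ba)$ and
$\ell\circ\sigma=\ell$, for instance the trace. On the space $V=D^4$ of column
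vectors, define
\[
\varphi(x,y)=\ell\Big(\sum_{i,j}B_{ij}\,\sigma(x_i)y_j\Big),\qquad
T=\diag(d_1,d_2,d_3,d_4),
\]
where $d_1,\dots,d_4\in D$. The form $\varphi$ is alternating and nondegenerate. The
adjoint of a matrix $X\in M_4(D)$ is $X^*=B^{-1}\sigma(X)^tB$.

\begin{prp}\label{P:basic}
Assume that $d_1,\dots,d_4$ generate the $\Q$-algebra $D$, and that their minimal
polynomials over $\Q$ are pairwise coprime. Then $T$ and $T^*$ generate the
$\Q$-algebra $M_4(D)$. Consequently, $(V,\varphi,T)$ is a simple Seifert module whose
endomorphism algebra, with the adjoint involution, is isomorphic to $(D,\sigma)$.
\end{prp}

\begin{proof}
Let $\A$ be the algebra generated by $T$ and $T^*$. It is stable under $*$. Write
$e_{ij}$ for the matrix units. By the Chinese remainder theorem, $\Q[T]$ contains
$e_{ii}$ and $d_ie_{ii}$ for all $i$. Given $i$ and $l$, choose $j\notin\{i,l\}$.
Then
\[
e_{ii}\,e_{jj}^*\,e_{ll}=(B^{-1})_{ij}B_{jl}\,e_{il}=\pm e_{il}.
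\]
So $\A$ contains all matrix units and all $d_ie_{ii}$, whence $\A=M_4(D)$. The
endomorphisms of $V$ are therefore the right multiplications by elements of $D$.
Since $\varphi(xa,y)=\varphi(x,y\sigma(a))$, they form the algebra with involution
$(D^{\rm op},\sigma)$, and $\sigma$ identifies this with $(D,\sigma)$.
\end{proof}

\begin{cor}\label{C:all}
The groups $\G(\Q)$ and $\G(\Q)_{\rm int}$ are both isomorphic to
$\bigoplus_{(D,\sigma)}W(D,\sigma)^\infty$, where $(D,\sigma)$ runs over the
isomorphism classes of finite-dimensional division $\Q$-algebras with involution.
\end{cor}

\begin{proof}
Being separable over an infinite field, $D$ is generated by two elements $d_1,d_2$.
After scaling, they lie in a $\sigma$-stable order of $D$. Adding an integer to
$d_2$, we make their minimal polynomials coprime. Now let $d_3,d_4$ be large
distinct integers. Proposition~\ref{P:basic} gives an integral simple Seifert
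module, and varying $d_4$ changes the trace of $T$. So $(D,\sigma)$ is realized on
infinitely many non-isomorphic integral simple modules. A different choice of
$\varphi_M$ changes $W(D_M,\sigma_M)$ only by an isomorphism, and $\mathcal S(\Q)$ is
countable. Apply Theorem~\ref{T:field}.
\end{proof}

\subsection{Unimodular Examples}\label{SS:examples}

Let $E=\Q(\theta)$, with the trivial involution, where
\[
\theta\in\Big\{0,\ \sqrt{-1},\ \sqrt{-2},\ \tfrac{1+\sqrt{-7}}2\Big\}.
\]
If $E=\Q$, let $\ell$ be the identity. Otherwise let $\ell(u+v\theta)=v$ for
$u,v\in\Q$. In each case $(a,b)\mapsto\ell(ab)$ is a unimodular form on $\Z[\theta]$.
For an integer $k\ge2$, apply the basic construction with
\[
(d_1,d_2,d_3,d_4)=(k+\theta,\ k+1,\ k+2,\ k+3).
\]
Since $B$ is invertible over $\Z$, the lattice $V_{E,k}=\Z[\theta]^4$ is a Seifert
module over $\Z$, of genus $2[E:\Q]$. By Proposition~\ref{P:basic}, it becomes simple
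over $\Q$, with endomorphism ring $E$ and trivial involution.

The module $V_{E,k}$ is regular. Indeed, $T$ and $1+T$ are invertible over $E$. The
matrix $B(T-T^*)=BT-TB$ is symmetric, with zero diagonal and with entries $d_j-d_i$
for $i<j$. Its determinant is
\[
-4(d_2-d_1)(d_4-d_3)(d_4-d_1)(d_3-d_2)\neq0 .
\]

Next, we modify these examples so that each of the two Seifert forms becomes
metabolic. Let $\widehat V_{E,k}=V_{E,k}\oplus V_{E,k}$, with the form
$\varphi\perp\varphi$ and the operator $\widehat T$ given by
\[
\widehat T=\begin{bmatrix}0&1\\T&-1\end{bmatrix},
\qquad\text{so that}\qquad
\widehat T^*=\begin{bmatrix}0&T^*\\1&-1\end{bmatrix}.
\]

\begin{prp}\label{P:double}
Each $\widehat V_{E,k}$ is a regular Seifert module over $\Z$. Its form $A^+$
vanishes on the first summand, and its form $A^-$ vanishes on the second. The
$P$-modules $\widehat V_{E,k}\otimes\Q$ are simple and pairwise non-isomorphic, with
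endomorphism ring $E$ and trivial involution.
\end{prp}

\begin{proof}
We have $\widehat T(y,0)=(0,Ty)$ and $(1+\widehat T)(0,y)=(y,0)$, which gives the
vanishing. Moreover,
\[
\widehat T(1+\widehat T)=\begin{bmatrix}T&0\\0&T\end{bmatrix},\qquad
\widehat T-\widehat T^*=\begin{bmatrix}0&1-T^*\\T-1&0\end{bmatrix}.
\]
Neither $0$ nor $1$ is an eigenvalue of $T$, so the module is regular.

Let $\widehat\A\subseteq M_2(E)\otimes_EM_4(E)$ be the $\Q$-algebra generated by
$\widehat T$ and $\widehat T^*$. By the first identity, its adjoint and
Proposition~\ref{P:basic}, it contains $1\otimes M_4(E)$. Hence
$\widehat\A=\mathcal B\otimes_EM_4(E)$ for an $E$-subalgebra $\mathcal B$ of
$M_2(E)$. Now
\[
\widehat T=(e_{12}-e_{22})\otimes1+e_{21}\otimes T,\qquad
\widehat T^*=(e_{21}-e_{22})\otimes1+e_{12}\otimes T^*,
\]
and neither $T$ nor $T^*$ is a scalar. So $e_{21},e_{12}\in\mathcal B$, and
$\widehat\A=M_8(E)$. Thus the module is simple with endomorphism ring $E$. The
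involution is trivial because the form is $\ell$ composed with an $E$-bilinear form.
Finally, $E$ is recovered as the endomorphism ring, and $k$ is then recovered from
the trace of $\widehat T(1+\widehat T)$.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{The Structure of the Group}

We first collect the facts we need about Witt groups over number fields; compare
\cite{Sh}. We write $I^nK$ for the $n$-th power of the fundamental ideal of the Witt
ring $W(K)$.

\begin{lem}\label{L:Witt}
Let $(D,\sigma)$ be a finite-dimensional division $\Q$-algebra with involution. Then
$W(D,\sigma)$ is the direct sum of a finitely generated free abelian group and a
group killed by $8$. Its torsion is killed by $4$ if $D=\Q$, if $\sigma$ is of the
second kind, or if $\sigma$ is symplectic.
\end{lem}

\begin{proof}
Let $K$ be the center of $D$ and let $K_0$ be the subfield of $K$ fixed by $\sigma$.
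A Witt class is torsion if and only if its signatures at all orderings of $K_0$
vanish \cite{LU}. There are finitely many orderings, so the quotient by the torsion
subgroup is finitely generated and free. Let $h$ be a torsion class.

Suppose $D=K=K_0$. The group $I^3K$ is torsion-free by the Hasse--Minkowski theorem,
so $8h=0$. If $K=\Q$, then $h$ has signature $0$. It therefore has even dimension,
so $4h\in I^3\Q$ and $4h=0$.

Suppose $\sigma$ is of the second kind. By Landherr's theorem, hermitian forms are
classified by rank, signatures and the determinant in
$K_0^\times/N_{K/K_0}(K^\times)$ \cite[Ch.~10, \S6]{Sch}. For $4h$ these invariants
agree with those of a hyperbolic form, so $4h=0$.

In the remaining cases $D$ is a quaternion algebra over $K=K_0$. If $\sigma$ is
symplectic, the trace form embeds $W(D,\sigma)$ in $I^2K$ \cite[Ch.~10, \S1]{Sch},
so $2h=0$. If $\sigma$ is orthogonal, let $K'$ be the function field of the conic
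of $D$. Scalar extension and Morita equivalence embed $W(D,\sigma)$ in $IK'$
\cite{De,PSS}. The field $K'(\sqrt{-1})$ has cohomological $2$-dimension at most
$3$, so $I^4K'(\sqrt{-1})=0$. It follows that $I^4K'$ is torsion-free
\cite[\S35]{EKM}. Hence $8h=0$.
\end{proof}

\begin{lem}\label{L:level}
For $E=\Q$, $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-7})$, the form
$\langle1\rangle$ generates a direct summand of $W(E)$, of order $\infty$, $2$, $4$,
$8$ respectively.
\end{lem}

\begin{proof}
For $E=\Q$, use the signature. The other three fields have levels $1$, $2$, $4$. For
the second, $-1=(\sqrt{-2})^2+1$ and $-1$ is not a square. For the third,
$-1=(\sqrt{-7})^2+2^2+1+1$, and the field embeds in $\Q_2$, which has level $4$. Over
a field of finite level $m$, the class $\langle1\rangle$ has order $2m$, and $2m$
kills the Witt group \cite[Ch.~2]{Sch}. A cyclic subgroup of order $2m$ in a group
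killed by $2m$ is a direct summand, because $\Z/2m$ is self-injective.
\end{proof}

\begin{thm}\label{T:structure}
Every subgroup of $\G(\Q)$ that contains the classes $[\widehat V_{E,k}]$ is
isomorphic to
\[
\Omega=\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus(\Z/8)^\infty .
\]
In particular, the following groups are isomorphic to $\Omega$:
\begin{enumerate}
\item[(i)] $\G(\Z)$ and $\G(\Q)$;
\item[(ii)] their subgroups generated by the regular pairs;
\item[(iii)] the subgroup of $\G(\Z)$ generated by the pairs in which each of $A^+$
and $A^-$ vanishes on some direct summand of half rank.
\end{enumerate}
\end{thm}

\begin{proof}
An abelian group of bounded exponent is a direct sum of cyclic groups
\cite[Th.~17.2]{Fu}. So by Theorem~\ref{T:field} and Lemma~\ref{L:Witt}, $\G(\Q)$ is
a countable direct sum of cyclic groups, and its torsion is killed by $8$. By
Kulikov's theorem \cite[Th.~18.1]{Fu}, the same holds for each of its subgroups.

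Let $\mathcal H$ be the subgroup generated by the classes $[\widehat V_{E,k}]$. Take
the modules $\widehat V_{E,k}\otimes\Q$, with their given forms, among the
representatives in $\mathcal S(\Q)$. By Proposition~\ref{P:double}, their classes
then correspond to the forms $\langle1\rangle$ in distinct summands $W(E)$ of
Theorem~\ref{T:field}. By Lemma~\ref{L:level}, $\mathcal H$ is isomorphic to $\Omega$
and is a direct summand of $\G(\Q)$.

If $\mathcal H\subseteq\mathcal K\subseteq\G(\Q)$, it follows that
$\mathcal K=\mathcal H\oplus\mathcal K'$. Here $\mathcal K'$ is a countable direct
sum of cyclic groups of orders $2$, $4$, $8$ and $\infty$. Therefore
$\mathcal K\cong\Omega$. The groups in (i)--(iii) contain $\mathcal H$ by
Proposition~\ref{P:double}.
\end{proof}

\begin{cor}
The orders of the Seifert pairs of almost classical knots in $\G(\Z)$ are exactly
$1$, $2$, $4$, $8$ and $\infty$. Each of them is attained by a pair whose two
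matrices are separately metabolic. No nonzero class is divisible by infinitely many
integers.
\end{cor}

\begin{proof}
Every Seifert pair over $\Z$ comes from an almost classical knot
\cite[Th.~3.7]{BCG}. The first two assertions therefore follow from
Theorem~\ref{T:structure} and its proof, and the last one needs only the structure
of $\Omega$ once its meaning is fixed as follows: a class divisible by all of the
integers $n!$ is zero, since $\bigcap_n n!\,\Omega=0$. (Torsion classes are of
course divisible by every odd integer, and ``infinitely many'' refers to a set of
integers that is cofinal for divisibility.)
\end{proof}

\subsection{Elements of Order Eight}

\begin{thm}\label{T:genus}
There is a regular Seifert pair of genus $4$ over $\Z$ whose class has order $8$. No
Seifert pair of genus at most $3$, over $\Z$ or $\Q$, has a class of order $8$.
\end{thm}

\begin{proof}
For $E=\Q(\sqrt{-7})$, the module $V_{E,k}$ of subsection~\ref{SS:examples} has genus
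$4$. Its class has order $8$ by Theorem~\ref{T:field} and Lemma~\ref{L:level}.

Now let $V$ be a Seifert module over $\Q$ with $\dim V\le6$. By
Lemma~\ref{L:simple}, its class lies in the sum of the groups $W(D_M,\sigma_M)$ with
$\dim M\le6$. We show that the torsion of each of these groups is killed by $4$. By
Lemma~\ref{L:Witt}, it suffices to prove that $D_M=\Q$ whenever $\sigma_M$ is of the
first kind and orthogonal.

Let $K$ be the center of $D_M$ and let $\A$ be the image of $P$ in $\End_\Q(M)$. Then
$\A$ is a central simple $K$-algebra and $\End_K(M)=\A\otimes_KD_M$. As $\sigma_M$
fixes $K$, the form $\varphi_M$ is the trace of an alternating $K$-bilinear form. The
adjoint involution on $\End_K(M)$ is therefore symplectic, and it equals
$*\otimes\sigma_M$. Since $\sigma_M$ is orthogonal, the involution $*$ of $\A$ is
symplectic \cite[Pr.~2.23]{KMRT}. In particular, $\deg\A$ is even.

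If $\deg\A=2$, then $*$ is quaternion conjugation, so $T$ commutes with $T^*$. This
is impossible, because these two elements generate $\A$. Hence $\deg\A\ge4$, and
\[
6\ge\dim_\Q M=[K:\Q]\cdot\deg\A\cdot\deg D_M\ge4\,[K:\Q]\deg D_M .
\]
This forces $D_M=\Q$.
\end{proof}

\subsection{Deciding Concordance}

\begin{thm}
There is an algorithm that decides whether two Seifert pairs over $\Z$ or $\Q$ are
concordant, and that computes the order of a given class.
\end{thm}

\begin{proof}
It is enough to decide whether a Seifert module $V$ over $\Q$ is metabolic. By
Theorem~\ref{T:structure}, the order is then found by testing the sums of $1$, $2$,
$4$ and $8$ copies of $V$.

Let $\A\subseteq\End_\Q(V)$ be the algebra generated by $T$ and $T^*$. Its radical
$J$ is the kernel of the trace form, so it can be computed, and it is stable under
$*$. If $J\ne0$, let $m$ be maximal with $J^m\neq0$. Then $U=J^mV$ is a nonzero
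submodule, and it is isotropic because $J^{2m}=0$. By Lemma~\ref{L:reduction}, we may
replace $V$ by $U^\perp/U$. After finitely many steps, $V$ is semisimple.

Let $X$ be the reduced closed subvariety of the Grassmannian that parametrizes the
metabolizers of $V$, and let $G$ be the identity component of the automorphism group
of $(V,\varphi,T)$. Over $\overline\Q$, the module $V$ is an orthogonal sum of pieces
of two kinds.
\begin{itemize}
\item A piece $H\otimes M$, where $M$ is simple and self-dual and $H$ is a quadratic
or symplectic space. Its metabolizers correspond to the Lagrangians of $H$, and its
automorphism group is $\mathrm O(H)$ or $\mathrm{Sp}(H)$.
\item A piece $(H\otimes M)\oplus(H^\vee\otimes M^\vee)$, where $M$ is simple and not
self-dual. Its metabolizers correspond to arbitrary subspaces of $H$, and its
automorphism group is $\mathrm{GL}(H)$.
\end{itemize}
Hence $X_{\overline\Q}$ is a finite disjoint union of projective homogeneous
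$G$-varieties.

A rational point of $X$ lies on a geometric component that is defined over $\Q$, and
these components can be computed. Each of them satisfies the Hasse principle, by
Harder's theorem on projective homogeneous varieties of connected linear groups
\cite[Satz~4.3.3]{Ha}. Finally, one can decide whether a smooth projective
geometrically integral variety has points over all completions of $\Q$
\cite[\S7.7]{Po}. So one can decide whether $X(\Q)$ is empty.
\end{proof}

\end{document}
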